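# Normalized ground states of cooperative Schrödinger systems with potentials: compactness in all dimensions and the sharp range for positive frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mass-subcritical systems of $m$ Schrödinger equations on $\mathbb R^N$ with $m$ prescribed masses. The potentials are nonpositive and may be singular and non-radial. For a general cooperative nonlinearity and every $N$ and $m$, we show that the minimizing sequences of an irreducible system are precompact exactly when the energy is strictly smaller than at all smaller masses. For power nonlinearities this removes the restriction $p\le 2+\frac2{N-2}$ from the existence theorems of Ikoma–Miyamoto and Deng–He–Zhong. We also determine the exact range of self-interaction exponents $p$ that forces the Lagrange multiplier to be positive: $(N-2)(p-2)\le2$ or $(N+2)(p-2)<4$. For every other mass-subcritical $p$ we construct a system all of whose ground states have a zero multiplier.

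## 1. Introduction

Let $N,m\ge1$, and let $H=H^1(\mathbb R^N)^m$, with real or complex values. For $u\in H$ put
$$[u]=(|u_1|,\dots,|u_m|),\qquad M(u)=(\|u_1\|_2^2,\dots,\|u_m\|_2^2).$$
Given $G:[0,\infty)^m\to\mathbb R$, we write $G(u)$ for $G([u])$ and set
$$I(u)=\frac12\|\nabla u\|_2^2-\int G(u),\qquad J(u)=I(u)+\frac12\sum_{i=1}^m\int V_i|u_i|^2 .$$
For $a\in[0,\infty)^m$ define
$$c(a)=\inf_{M(u)=a}J(u),\qquad c_\infty(a)=\inf_{M(u)=a}I(u).$$
If $J$ is $C^1$, a minimizer for $c(a)$ is a *normalized ground state* of
$$-\Delta u_i+V_iu_i+\lambda_iu_i=\partial_iG(u),\qquad \|u_i\|_2^2=a_i,\qquad i=1,\dots,m. \tag{1.1}$$

Inequalities between vectors, and the operations $\vee=\max$ and $\wedge=\min$, are understood componentwise. The standard basis of $\mathbb R^m$ is $(e_i)$. As usual, $2^*=2N/(N-2)$ for $N\ge3$, and $2^*=\infty$ for $N\le2$.

### 1.1. Known results

Without potentials, compactness of minimizing sequences up to translations was proved for two components by Shibata [Sh] and Gou–Jeanjean [GJ]. Schino [Sc] treated $m$ components with couplings of product type, and also allowed certain critical growths that we do not consider. These proofs use rearrangements, which are not available for non-symmetric potentials.

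For non-symmetric potentials $V_i\le0$ vanishing at infinity, the best results I know for systems concern $m=2$. Both assume
$$p_1,p_2\le 2+\frac2{N-2}\quad\text{if }N\ge5, \tag{L}$$
where $p_i$ is the smallest self-interaction exponent of $u_i$.

* Ikoma and Miyamoto [IM2, Theorem 1.1], extending their scalar work [IM1], proved compactness of minimizing sequences for bounded continuous potentials and the coupling $|u_1u_2|^r$.
* Deng, He and Zhong [DHZ, Theorem 1.5] proved existence of a ground state with $\lambda_1,\lambda_2>0$. They allow singular potentials, finite sums of powers, and couplings $|u_1|^{r_{1,k}}|u_2|^{r_{2,k}}$ with $r_{1,1}\le r_{1,k}$ and $r_{2,1}\le r_{2,k}$. Without (L), they obtain existence for radial monotone potentials [DHZ, Theorem 1.4].

In these proofs, (L) and a Liouville theorem give $\lambda_i>0$. This yields exponential decay, on which the interaction estimates rest. The positivity of the multipliers in [Sc] is proved under the analogous condition. Whether $\lambda_i=0$ can really occur is left open in [DHZ, Remark 1.6].

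### 1.2. New results

We make the following assumptions.

**(V)** Each $V_i\le0$ is measurable, and there are $\sigma\in[0,1)$ and $\tau\ge0$ such that
$$\int|V_i||\varphi|^2\le\sigma\|\nabla\varphi\|_2^2+\tau\|\varphi\|_2^2\quad(\varphi\in H^1),\qquad \lim_{R\to\infty}\ \sup_{\|\varphi\|_{H^1}\le1}\int_{|x|>R}|V_i||\varphi|^2=0 .$$

**(G1)** $G(0)=0$, $G(s)=o(|s|^2)$ as $s\to0$, and $\limsup_{|s|\to\infty}G(s)/|s|^{2+4/N}\le0$. Moreover, for some $q\in(2,2^*)$,
$$|G(s)-G(t)|\le C\big(|s|+|t|+|s|^{q-1}+|t|^{q-1}\big)|s-t| .$$

**(G2)** $G(s\vee t)+G(s\wedge t)\ge G(s)+G(t)$ for all $s,t\in[0,\infty)^m$.

Condition (V) covers the potentials of [DHZ], including Coulomb and subcritical Hardy potentials. Condition (G2) says that the system is cooperative: for smooth $G$ it means $\partial_i\partial_jG\ge0$ for $i\ne j$. We assume no sign, monotonicity or homogeneity of $G$.

For $S\subset\{1,\dots,m\}$, let $s_S$ be obtained from $s$ by replacing the coordinates outside $S$ by zero. We call the system *irreducible* if, for every nonempty proper subset $S$, either $V_i\not\equiv0$ for some $i\in S$, or
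$$G(s)>G(s_S)+G(s_{S^c})\quad\text{for all }s\in(0,\infty)^m .$$
We say that *compactness holds at $a$* if every minimizing sequence for $c(a)$ has a subsequence converging in $H$. Translations are allowed when all the $V_i$ vanish identically.

**Theorem 1.** *Assume (V), (G1), (G2), and let $a\in(0,\infty)^m$. Consider the condition*
$$c(a)<c(b)\quad\text{whenever }0\le b\le a,\ b\ne a. \tag{S}$$

*(a) There is always $z\ge0$ in $H$ with $M(z)\le a$ and $J(z)=c(a)$.*

*(b) If (S) holds, then $c(a)$ has a minimizer whose components are positive a.e.*

*(c) For an irreducible system, compactness holds at $a$ if and only if (S) holds.*

*(d) Condition (S) holds for every $a$ if $c_\infty(te_i)<0$ for all $i$ and all $t>0$. This is the case if $G(te_i)/t^{2+4/N}\to+\infty$ as $t\downarrow0$ for each $i$.*

Next we specialize to finite sums of monomials,
$$G(s)=\sum_\alpha\beta_\alpha s_1^{\alpha_1}\cdots s_m^{\alpha_m},\qquad \beta_\alpha>0,\quad \alpha_j\in\{0\}\cup(1,\infty),\quad 2<\sum_j\alpha_j<2+\frac4N. \tag{1.2}$$
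We assume that the sum contains a pure power of each $s_i$, and let $p_i$ be the smallest exponent of such a power. The systems in [DHZ] and [IM2, Theorem 1.1] are irreducible systems of this form.

**Theorem 2.** *Assume (V) and (1.2), with $N$ and $m$ arbitrary.*

*(a) For every $a\in(0,\infty)^m$, system (1.1) has a normalized ground state with positive components. Compactness holds at $a$ if and only if the system is irreducible.*

*(b) Every minimizer has $\lambda_i\ge0$. It has $\lambda_i>0$ if*
$$(N-2)(p_i-2)\le2\qquad\text{or}\qquad(N+2)(p_i-2)<4. \tag{1.3}$$

*(c) For an irreducible system, whatever the exponents, there is an open dense set of masses $a$ at which all multipliers of all minimizers are positive.*

Condition (1.3) reads as follows.

| Dimension | Condition (1.3) | Comparison with (L) |
|---|---|---|
| $N\le4$ | always true | same |
| $N=5,6$ | $p_i\le2+\frac2{N-2}$ | same |
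| $N\ge7$ | $p_i<2+\frac4{N+2}$ | strictly larger range |

As a condition on $N$ and $p_i$, it is optimal, including at the endpoints.

**Theorem 3.** *Let $2<p<2+\frac4N$ satisfy $(N-2)(p-2)>2$ and $(N+2)(p-2)\ge4$, so that $N\ge5$. Let $V\le0$ be bounded, compactly supported, radial and nondecreasing in $|x|$; the choice $V=0$ is allowed. Take $m=2$, $V_1=V_2=\varepsilon V$ and*
$$G(s)=\frac{\varepsilon^{2-p/2}}p\,s_1^p+\frac1p\,s_2^p+\frac{2\varepsilon^{1-p/4}}p\,(s_1s_2)^{p/2}.$$
*For every sufficiently small $\varepsilon>0$ there is $a\in(0,\infty)^2$ such that every minimizer for $c(a)$ has $\lambda_1=0$.*

Thus the existence statement of [DHZ, Theorem 1.5] holds without (L) and without the ordering of the coupling exponents. Its statement $\lambda_i>0$ extends exactly to the range (1.3).

**Method.** Suppose a minimizing sequence splits into pieces $u$ and $w$. Then $u\vee w(\cdot-y)$ and $u\wedge w(\cdot-y)$ form another optimal splitting, for every $y$. So $u\wedge w(\cdot-y)$ is a minimizer of the problem without potentials, and is therefore $C^1$. But if $u$ and $w$ share a component, some translation produces a corner. No decay estimates are needed.

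Comparing minimizers through their maximum and minimum is a classical device; see Moser [Mo]. The extraction of profiles follows the usual scheme [Li, GJ], and the relaxed constraint $M(u)\le a$ appears in [Sc, DHZ].

## 2. Preliminaries

In Sections 2–4 we assume (V), (G1), (G2). Every statement about $J$ and $c$ also applies to $I$ and $c_\infty$, by taking $V_i=0$. Note that $J([u])\le J(u)\le I(u)$.

By (G1), on bounded subsets of $H$,
$$\Big|\int G(u)-\int G(v)\Big|\le C\big(\|u-v\|_2+\|u-v\|_q\big). \tag{2.1}$$
Hence $J$ is Lipschitz on bounded sets. On such sets, convergence in $L^2$ implies convergence in $L^q$.

For each $\delta>0$, (G1) also gives
$$G(s)\le C_\delta|s|^2+\delta|s|^{2+4/N},\qquad |G(s)|\le\delta|s|^2+C_\delta|s|^q. \tag{2.2}$$
By the Gagliardo–Nirenberg inequality, $J(u)\ge\frac{1-\sigma}4\|\nabla u\|_2^2-C$ when $M(u)$ stays bounded. So $c$ is finite and minimizing sequences are bounded. Multiplying components by constants close to $1$ shows that $c$ is continuous on $(0,\infty)^m$.

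Finally, (G1) gives
$$|G(x+y)-G(x)|\le\delta(|x|^2+|x|^q)+C_\delta(|y|^2+|y|^q).$$
Suppose $u^n\rightharpoonup u$ in $H$ and $u^n\to u$ a.e. The Brezis–Lieb lemma [BL], and weak convergence in the quadratic terms, yield
$$J(u^n)=J(u)+J(u^n-u)+o(1),\qquad M(u^n)=M(u)+M(u^n-u)+o(1). \tag{2.3}$$

**Lemma 2.1.**

*(i) For $a,b\ge0$ we have $c(a+b)\le c(a)+c_\infty(b)$ and $c_\infty(b)\le0$. In particular $c$ is nonincreasing.*

*(ii) If $(v^n)$ is bounded in $H$ and $M(v^n)\to d$, then $\liminf I(v^n)\ge c_\infty(d)$.*

*Proof.* (i) Take compactly supported almost minimizers for $c(a)$ and $c_\infty(b)$. Translate the second so that the supports are disjoint, add them, and use $J\le I$. For the second claim, take $\psi\in C_c^\infty$ with $M(\psi)=b$. By (2.2), $I(s^{N/2}\psi(s\,\cdot))\to0$ as $s\to0$.

(ii) Delete the components with $d_i=0$. By (2.1), this increases $I$ by at most $o(1)$. Multiply the other components by factors tending to $1$ so that the mass equals $d$. ∎

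**Lemma 2.2.** *Let $z\ge0$ satisfy $J(z)=c(M(z))$.*

*(i) Each component of $z$ either vanishes identically or is positive a.e.*

*(ii) If all $V_i\equiv0$, then $z\in C^1(\mathbb R^N)$ and $z(x)\to0$ as $|x|\to\infty$.*

*Proof.* Fix $i$ with $z_i\not\equiv0$, and a real $\varphi\in H^1$. Multiplying the $i$-th component of $z+t\varphi e_i$ by $\|z_i\|_2/\|z_i+t\varphi\|_2$ restores the mass. Since $J$ is Lipschitz near $z$, minimality gives
$$J(z+t\varphi e_i)-J(z)\ge-Lt\Big|\int z_i\varphi\Big|-o(t)\qquad(t\downarrow0), \tag{2.4}$$
with $L$ independent of $\varphi$.

(i) By (G2), for $h\ge0$,
$$G(s+he_i)-G(s)\ge G((s_i+h)e_i)-G(s_ie_i).$$
Together with (G1), $V_i\le0$ and (2.4), this gives
$$\int\nabla z_i\cdot\nabla\varphi+C\int(z_i+z_i^{q-1})\varphi\ge0\qquad(\varphi\ge0).$$
We use the logarithmic test function argument, as in [BP]. Take $\varphi=\zeta^2/(z_i+\delta)$ with $\zeta\in C_c^\infty$, and put $f_\delta=\log(1+z_i/\delta)$. Then
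$$\frac12\int\zeta^2|\nabla f_\delta|^2\le2\int|\nabla\zeta|^2+C\int(1+z_i^{q-2})\zeta^2,$$
and the right side is independent of $\delta$.

Suppose $z_i$ vanishes on a set of positive measure. Then so does $f_\delta$, and Poincaré's inequality bounds $f_\delta$ in $L^2$ on each large ball, uniformly in $\delta$. Letting $\delta\to0$ gives $z_i\equiv0$, a contradiction.

(ii) Applying (2.4) to $\pm\varphi$ and using (G1), we get
$$\Big|\int\nabla z_i\cdot\nabla\varphi\Big|\le C\int(|z|+|z|^{q-1})|\varphi| .$$
So $\Delta z$ is a function, and $|\Delta z|\le C(1+|z|^{q-1})$.

Now apply the usual bootstrap. Suppose $z$ is bounded in $L^t$ uniformly on unit balls, for some $t\ge q$. Interior estimates then bound $z$ in $W^{2,t/(q-1)}$ uniformly on unit balls. Sobolev embedding either gives every finite exponent or lowers $1/t$ by
$$\frac2N-\frac{q-2}t\ge\frac2N-\frac{q-2}q>0 .$$
Starting from $t=q$, finitely many steps give a uniform local $C^{1,1/2}$ bound. Since $z\in L^2$, it tends to zero at infinity. ∎

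## 3. A component cannot split

We write $g_y=g(\cdot-y)$.

**Lemma 3.1.** *Let $f\in H^1(\mathbb R^N)$ and $g\in C^1(\mathbb R^N)$ be nonnegative and not identically zero, and let $g\to0$ at infinity. Then, for some $y$, the function $f\wedge g_y$ has no $C^1$ representative.*

*Proof.* Suppose that $f\wedge g_y$ has a $C^1$ representative $h^y$ for every $y$. Let $T=\max g=g(\xi_0)$.

The function $f\wedge(T/2)$ is a nonzero element of $H^1$, so its gradient is not zero. Hence
$$A=\{0<f<T/2,\ \nabla f\ne0\}$$
has positive measure. The open sets $\{g_y>T/2\}$, $y\in\mathbb Q^N$, cover $\mathbb R^N$. Choose $y_0$ such that $A'=A\cap\{g_{y_0}>T/2\}$ has positive measure.

Put $h=h^{y_0}$ and $\Omega=\{h<g_{y_0}\}$. This set is open and contains almost every point of $A'$. Moreover $f=h$ and $\nabla f=\nabla h$ a.e. in $\Omega$. So there is $x_0\in\Omega$ with
$$t:=h(x_0)\in(0,T/2),\qquad \nu:=\nabla h(x_0)\ne0 .$$

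Let $\xi$ be the first point on the ray $\xi_0+[0,\infty)\nu$ at which $g=t$. Then $\nabla g(\xi)\cdot\nu\le0$.

Take $y=x_0-\xi$. By continuity, $h^y=h\wedge g_y$ everywhere in $\Omega$. The nonnegative $C^1$ functions $h-h^y$ and $g_y-h^y$ on $\Omega$ both vanish at $x_0$, so their gradients vanish there. Therefore
$$\nu=\nabla h^y(x_0)=\nabla g(\xi).$$
This gives $|\nu|^2\le0$, a contradiction. ∎

**Proposition 3.2.** *Let $u,w\in H$ be nonnegative and satisfy*
$$J(u)+I(w)\le c\big(M(u)+M(w)\big).$$
*Then, for every $i$, either $u_i\equiv0$ or $w_i\equiv0$.*

*Proof.* Let $d=M(u)+M(w)$. By Lemma 2.1, every pair $(u',w')$ with $M(u')+M(w')=d$ satisfies
$$J(u')+I(w')\ge c(M(u'))+c_\infty(M(w'))\ge c(d).$$
Call such a pair *optimal* if $J(u')+I(w')\le c(d)$. For an optimal pair, $I(w')=c_\infty(M(w'))$. If also $w'\ge0$, Lemma 2.2 shows that $w'$ is $C^1$ and tends to zero at infinity. This applies in particular to $w$.

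Fix $y$, and put $P=u\vee w_y$ and $Z=u\wedge w_y$. Almost everywhere,
$$P_i^2+Z_i^2=u_i^2+(w_i)_y^2,\qquad |\nabla P_i|^2+|\nabla Z_i|^2=|\nabla u_i|^2+|\nabla(w_i)_y|^2 .$$
Thus $M(P)+M(Z)=d$, and
$$J(u)+I(w)-J(P)-I(Z)=\frac12\sum_i\int|V_i|(P_i^2-u_i^2)+\int\big(G(P)+G(Z)-G(u)-G(w_y)\big).$$
The right side is nonnegative, by $P\ge u$ and (G2). So $(P,Z)$ is optimal, and $u\wedge w_y$ is $C^1$ for every $y$. Lemma 3.1, with $f=u_i$ and $g=w_i$, gives the conclusion. ∎

## 4. Proof of Theorem 1

Let $(u^n)$ be a minimizing sequence for $c(a)$. We pass to subsequences freely. We may assume that $u^n\rightharpoonup u$ in $H$, and that $u^n\to u$ a.e. and in $L^2_{\rm loc}$. Put $v^n=u^n-u$.

**Step 1: removing the potentials from the remainder.** Choose $R_n\to\infty$ so slowly that $\|v^n\|_{L^2(B_{2R_n})}\to0$. Take smooth $\chi,\eta\ge0$ with $\chi^2+\eta^2=1$, $\chi=1$ on $B_1$, and $\chi=0$ outside $B_2$. Put
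$$\chi_n=\chi(\cdot/R_n),\qquad \rho^{0,n}=\eta(\cdot/R_n)v^n .$$
Then $v^n-\rho^{0,n}\to0$ in $L^2$, and hence in $L^q$.

For the form $\mathfrak q(v)=\sum_i\int(|\nabla v_i|^2+V_i|v_i|^2)$, the IMS localization formula gives
$$\mathfrak q(v^n)=\mathfrak q(\chi_nv^n)+\mathfrak q(\rho^{0,n})+O(R_n^{-2}).$$
By (V),
$$\mathfrak q(\chi_nv^n)\ge-\tau\|\chi_nv^n\|_2^2=o(1),\qquad \mathfrak q(\rho^{0,n})=\|\nabla\rho^{0,n}\|_2^2+o(1).$$
With (2.1), this shows $J(v^n)\ge I(\rho^{0,n})+o(1)$. By (2.3), the following statement holds for $k=0$.

> $(*_k)$ There are nonzero $w^1,\dots,w^k\in H$ and a bounded sequence $(\rho^{k,n})$ in $H$ such that
> $$c(a)\ge J(u)+\sum_{l=1}^kI(w^l)+\limsup_nI(\rho^{k,n}),\qquad M(\rho^{k,n})\to d^k:=a-M(u)-\sum_{l=1}^kM(w^l).$$

**Step 2: there are at most $m$ profiles.** Suppose $(*_k)$ holds and $\rho^{k,n}\not\to0$ in $L^q$. By Lions' lemma [Li, Lemma I.1], there are points $y_n$ such that, along a subsequence,
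$$\rho^{k,n}(\cdot+y_n)\rightharpoonup w^{k+1}\ne0,$$
with convergence a.e. Put $\rho^{k+1,n}=\rho^{k,n}(\cdot+y_n)-w^{k+1}$. Then (2.3), applied to $I$, gives $(*_{k+1})$.

Write $b^0=M(u)$ and $b^l=M(w^l)$. From $(*_k)$ and Lemma 2.1(ii),
$$c(a)\ge J(u)+\sum_lI(w^l)+c_\infty(d^k).$$
On the other hand, Lemma 2.1(i) gives, for $l\ge1$ and for $l'\ge1$ with $l'\ne l$,
$$c(a)\le c(b^0+b^l)+\sum_{j\ne l}I(w^j)+c_\infty(d^k),$$
$$c(a)\le J(u)+c_\infty(b^l+b^{l'})+\sum_{j\ne l,l'}I(w^j)+c_\infty(d^k).$$
Consequently
$$J(u)+I(w^l)\le c(b^0+b^l),\qquad I(w^l)+I(w^{l'})\le c_\infty(b^l+b^{l'}).$$
Apply Proposition 3.2 to the moduli, with and without potentials. It shows that the sets
$$S_0=\{i:u_i\not\equiv0\},\qquad S_l=\{i:w_i^l\not\equiv0\}\quad(1\le l\le k)$$
are pairwise disjoint. Since $S_1,\dots,S_k$ are nonempty, $k\le m$.

The extraction therefore stops at some $k\le m$ with $\rho^{k,n}\to0$ in $L^q$. By (2.2), $\int G(\rho^{k,n})\to0$. Hence
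$$c(a)\ge J([u])+\sum_{l=1}^kI([w^l]). \tag{4.1}$$

**Step 3: proof of (a) and (b).** Put $z=[u]+\sum_l[w^l]$. Since the sets $S_l$ are disjoint, $M(z)=a-d^k\le a$ and
$$J(z)=J([u])+\sum_{l=1}^kI([w^l])-\frac12\sum_{i\notin S_0}\int|V_i|z_i^2-\int\Big(G(z)-\sum_{l=0}^kG(z_{S_l})\Big). \tag{4.2}$$
The last integrand is nonnegative, by (G2) and $G(0)=0$. Thus
$$c(a)\le c(M(z))\le J(z)\le c(a).$$
This proves (a), and shows that the last two terms in (4.2) vanish. If (S) holds, then $M(z)=a$. Lemma 2.2(i) now gives (b).

**Step 4: (S) implies compactness.** Assume (S) and irreducibility. Then $d^k=0$, and $z(x)\in(0,\infty)^m$ for almost every $x$.

If $k=0$, then $M(u)=a$, so $u^n\to u$ in $L^2$.

Suppose $k\ge1$. By Step 3, $V_i\equiv0$ for $i\in S_1$, and almost everywhere
$$G(z)\ge G(z_{S_1})+G(z_{S_1^c})\ge\sum_{l=0}^kG(z_{S_l})=G(z).$$
Irreducibility forces $S_1=\{1,\dots,m\}$. So all potentials vanish, $u=0$, $k=1$, and $u^n(\cdot+y_n)\to w^1$ in $L^2$. In this case we replace $u^n$ by its translate and $u$ by $w^1$.

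In both cases $u^n\to u$ in $L^2$, so $J(u)\ge c(a)$. By (2.3), (2.1) and (V),
$$c(a)\ge c(a)+\frac{1-\sigma}2\limsup_n\|\nabla(u^n-u)\|_2^2 .$$
Hence $u^n\to u$ in $H$.

**Step 5: compactness implies (S).** If (S) fails, then $c(b)=c(a)$ for some $b\le a$ with $b\ne a$. Take a compactly supported minimizing sequence $(\varphi^n)$ for $c(b)$, and $\psi\in C_c^\infty$ with $M(\psi)=a-b$. Put
$$u^n=\varphi^n+n^{-N/2}\psi\big((\cdot-x_n)/n\big),$$
with $x_n$ chosen so that the two supports are disjoint. This is a minimizing sequence for $c(a)$. For every $\delta>0$,
$$\liminf_n\int\min(|u^n|,\delta)^2\ge\sum_i(a_i-b_i)>0 .$$
An $L^2$ limit $u$ of translates of a subsequence would satisfy the same lower bound for every $\delta$. This is impossible, since $\int\min(|u|,\delta)^2\to0$ as $\delta\to0$. This completes the proof of (c).

**Step 6: proof of (d).** Let $b\le a$ and $b_i<a_i$. By Lemma 2.1,
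$$c(a)\le c(b)+c_\infty((a_i-b_i)e_i)<c(b).$$
For the last assertion, take $\varphi\in C_c^\infty$ with $\|\varphi\|_2^2=t$. For any $L$ and all sufficiently small $s>0$,
$$I\big(s^{N/2}\varphi(s\,\cdot)e_i\big)\le s^2\Big(\frac12\|\nabla\varphi\|_2^2-L\int|\varphi|^{2+4/N}\Big).$$
This is negative when $L$ is large. ∎

## 5. Proof of Theorem 2

**(a)** The function (1.2) satisfies (G1) with $q=2+4/N$. Its mixed second derivatives are nonnegative in the open orthant, so it satisfies (G2). Theorem 1(b),(d) gives a nonnegative minimizer $u$. Since $J$ is $C^1$, $u$ solves (1.1).

We show in (b) that $\lambda_i\ge0$. The equation then gives $u_i\ge(-\Delta+\lambda_i+1)^{-1}u_i$. So $u_i$ is bounded below by a positive constant on each ball.

If the system is irreducible, compactness follows from Theorem 1(c). If it is not, there is a nonempty proper set $S$ such that $V_i\equiv0$ for $i\in S$ and no monomial involves variables from both $S$ and $S^c$. Translating only the components $u_i$, $i\in S$, to infinity gives a sequence of minimizers for which compactness fails.

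**(b)** For any minimizer $u$,
$$\lambda_ia_i=\int|u_i|\,\partial_iG([u])-\int\big(|\nabla u_i|^2+V_i|u_i|^2\big). \tag{5.1}$$
The function $[u]$ is also a minimizer, so its components have the same gradient norms as those of $u$. It therefore has the same multipliers, and we may assume $u\ge0$.

Multiply $u_i$ by $\sqrt{1+t/a_i}$ and expand the energy in $t$. By (5.1),
$$c(a+te_i)\le c(a)-\frac{\lambda_i}2t+Ct^2\qquad(|t|\le a_i/2), \tag{5.2}$$
where $C$ is locally uniform in $a\in(0,\infty)^m$. Since $c$ is nonincreasing, letting $t\uparrow0$ gives $\lambda_i\ge0$.

Now suppose $\lambda_i=0$, and write $p=p_i$.

*Case 1: $(N-2)(p-2)\le2$.* This is the known Liouville argument; we recall the test function proof of [MP]. We have $-\Delta u_i\ge\beta u_i^k$ with $k=p-1$ and some $\beta>0$. The hypothesis says that $N/k'\le2$, where $k'$ is the conjugate exponent.

Let $\varphi_R=\chi(\cdot/R)^{2k'}$, with $\chi$ as in Section 4. Then $|\Delta\varphi_R|\le CR^{-2}\varphi_R^{1/k}$, and Hölder's inequality gives
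$$\beta\int u_i^k\varphi_R\le CR^{N/k'-2}\Big(\int_{R<|x|<2R}u_i^k\varphi_R\Big)^{1/k}.$$
This first shows that $u_i\in L^k$. The right side then tends to zero as $R\to\infty$. So $u_i\equiv0$, a contradiction.

*Case 2: $(N+2)(p-2)<4$.* Put
$$\theta=\frac2{p-2}-\frac N2. \tag{5.3}$$
The hypothesis says that $\theta>1$. Fix $\varphi\in C_c^\infty$ with $\|\varphi\|_2=1$. Testing with $\sqrt t\,s^{N/2}\varphi(s\,\cdot)e_i$ gives
$$c_\infty(te_i)\le C_1ts^2-C_2t^{p/2}s^{N(p-2)/2},\qquad C_1,C_2>0 .$$
For $s^2=\delta t^{1/\theta}$, the right side equals $t^{1+1/\theta}(C_1\delta-C_2\delta^{N(p-2)/4})$. Since $N(p-2)<4$, a small $\delta$ gives $c_\infty(te_i)\le-C_3t^{1+1/\theta}$ with $C_3>0$.

By Lemma 2.1 and (5.2) with $\lambda_i=0$,
$$c(a)\le c(a-te_i)+c_\infty(te_i)\le c(a)+Ct^2-C_3t^{1+1/\theta}.$$
As $1+1/\theta<2$, this is false for small $t>0$.

**(c)** Let $Z_i$ be the set of $a\in(0,\infty)^m$ at which some minimizer has $\lambda_i=0$.

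The set $Z_i$ is relatively closed. Indeed, let $a^n\in Z_i$ tend to $a\in(0,\infty)^m$, with corresponding minimizers $u^n$. After their components are multiplied by factors tending to $1$, they form a minimizing sequence for $c(a)$. By (a), a subsequence converges in $H$, possibly after translations. Formula (5.1) passes to the limit, so $a\in Z_i$.

Suppose $Z_i$ contains a short segment parallel to $e_i$. Applying (5.2) at both points gives $|c(a')-c(a)|\le C|a'-a|^2$ for any $a,a'$ on it. So $c$ is constant on the segment, which contradicts (S). Thus each $Z_i$ is closed and nowhere dense, and (c) follows. ∎

## 6. Proof of Theorem 3

We first construct a positive solution with $\lambda_1=0$. We then prove that it is the global minimizer for its own masses.

### 6.1. Notation and standard facts

Until the last paragraph of the proof, all functions are real. Put
$$r=\frac p2\in(1,2),\qquad \kappa=\frac{2(r-1)}r\in(0,1),\qquad I_0(v)=\frac12\|\nabla v\|_2^2-\frac1p\|v\|_p^p .$$
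Note that $p<3$. The rescaled energy $\mathcal J_\varepsilon(u,v):=J(\sqrt\varepsilon\,u,v)$ is
$$\mathcal J_\varepsilon(u,v)=I_0(v)+\frac\varepsilon2\int Vv^2+\varepsilon\Big[\frac12\int(|\nabla u|^2+\varepsilon Vu^2)-\frac\varepsilon p\int|u|^p-\frac1r\int|u|^r|v|^r\Big].$$

Let $Q$ be the unique positive radial $H^1$ solution of $-\Delta Q+Q=Q^{p-1}$ [Kw]. We use two classical facts, valid for $2<p<2+4/N$.

**(Q1)** [CL, Kw] If $v_n\ge0$ are radial, $\|v_n\|_2\le\|Q\|_2$ and $\limsup I_0(v_n)\le I_0(Q)$, then $v_n\to Q$ in $H^1$. (The inequality in the constraint is allowed because, by scaling, the minimum of $I_0$ is strictly decreasing in the mass.)

**(Q2)** [We, Kw] There is $c_0>0$ such that every radial $\zeta\in H^1$ with $\int Q\zeta=0$ satisfies
$$\|\zeta\|_{H^1}^2-(p-1)\int Q^{p-2}\zeta^2\ge c_0\|\zeta\|_{H^1}^2 .$$

We also use the classical ground state inequality. Suppose $f\in H^1$ is locally bounded below by positive constants, and $-\Delta f+\lambda f\ge Tf$ with $T\ge0$ and $\lambda\ge0$. Then
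$$\int T\phi^2\le\|\nabla\phi\|_2^2+\lambda\|\phi\|_2^2\qquad(\phi\in H^1). \tag{6.1}$$
To see this, test with $\phi^2/f$ for $\phi\in C_c^\infty$, and use Fatou's lemma.

Finally, we need a barrier. Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Since $(N-2)(p-1)>N$, the Newton potential of $\langle x\rangle^{-(N-2)(p-1)}$ is radial, decreasing and comparable to $\langle x\rangle^{2-N}$. It lies in $H^1$ because $N\ge5$. A sufficiently small positive multiple $\omega$ of it satisfies
$$-\Delta\omega\ge\omega^{p-1},\qquad\text{and hence}\qquad\int\omega^{p-2}\phi^2\le\|\nabla\phi\|_2^2. \tag{6.2}$$
Also $|V|\le C\omega^{p-2}$.

### 6.2. A solution with zero frequency

Fix $A\ge1$. Let $\varepsilon\le1$, $\|u\|_2\le A\|\omega\|_2$ and $\|v\|_2\le\|Q\|_2$. Young's and the Gagliardo–Nirenberg inequalities give
$$\mathcal J_\varepsilon(u,v)\ge I_0(v)-\frac\varepsilon p\|v\|_p^p+\frac\varepsilon4\|\nabla u\|_2^2-C_A\varepsilon. \tag{6.3}$$
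Consider pairs $(u_\varepsilon,v_\varepsilon)$ obeying these bounds, with $v_\varepsilon\ge0$ radial. By (6.3) and (Q1),
$$\mathcal J_\varepsilon(u_\varepsilon,v_\varepsilon)\le I_0(Q)\quad\Longrightarrow\quad v_\varepsilon\to Q\ \text{in }H^1\text{ as }\varepsilon\to0. \tag{6.4}$$

**Lemma 6.1.** *There are constants $A,K$ such that, for all small $\varepsilon>0$, there exist positive radial nonincreasing $U,W\in H^1$ and $\lambda\in\mathbb R$ with*
$$-\Delta U+\varepsilon VU=\varepsilon U^{p-1}+U^{r-1}W^r, \tag{6.5}$$
$$-\Delta W+(\lambda+\varepsilon V)W=W^{p-1}+\varepsilon U^rW^{r-1}, \tag{6.6}$$
$$U\le A\omega,\qquad W\le K\omega,\qquad\|W\|_2=\|Q\|_2,\qquad\mathcal J_\varepsilon(U,W)\le I_0(Q).$$
*Moreover $W\to Q$ in $H^1$ and $\lambda\to1$ as $\varepsilon\to0$.*

*Proof.* For the moment let $A\ge1$ be arbitrary. Minimize $\mathcal J_\varepsilon$ over
$$\{(u,v)\in H:\ |u|\le A\omega,\ \|v\|_2\le\|Q\|_2\}.$$
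Symmetric decreasing rearrangement preserves this set and does not increase $\mathcal J_\varepsilon$ [LL]. By (6.3) and the compactness of the radial embedding into $L^p$, there is a nonnegative radial nonincreasing minimizer $(U,W)$.

We have $\mathcal J_\varepsilon(U,W)\le\mathcal J_\varepsilon(0,Q)\le I_0(Q)$, so $W\to Q$ by (6.4). Varying $W$ gives (6.6), with $\lambda=0$ if $\|W\|_2<\|Q\|_2$. Testing (6.6) with $W$ shows that $\lambda\to1$. Hence $\|W\|_2=\|Q\|_2$ for small $\varepsilon$, and $W>0$ by the maximum principle.

*A bound for $W$ independent of $A$.* For $\varepsilon\le\varepsilon_0(A)$ we have
$$\varepsilon A^r\le1,\qquad\tfrac12\le\lambda+\varepsilon V\le2,\qquad\|W\|_{H^1}\le\|Q\|_{H^1}+1 .$$
Since $2r-1=p-1$, it follows that $\varepsilon U^rW^{r-1}\le\omega^{p-1}+W^{p-1}$. So $|\Delta W|\le C(1+W^{p-1})$, with $C$ independent of $A$. The bootstrap in Lemma 2.2 gives $W\le K_0$, with $K_0$ independent of $A$.

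Monotonicity and the $L^2$ bound give $W(x)\le C|x|^{-N/2}$. So there is $R_0$, independent of $A$, such that $2W^{p-2}\le\frac12$ for $|x|>R_0$. In that region
$$-\Delta W\le-\tfrac12W+2W^{p-1}+\omega^{p-1}\le\omega^{p-1}.$$
Choose $K\ge1$ with $K\omega\ge K_0$ on $\overline{B_{R_0}}$. Testing with $(W-K\omega)_+$ and using (6.2) gives $W\le K\omega$. The constant $K$ is independent of $A$.

*The constraint on $U$ is inactive.* Since $r<2$, we can now fix $A$ with $A^{r-1}K^r\le A/4$. For small $\varepsilon$,
$$f:=\varepsilon|V|U+\varepsilon U^{p-1}+U^{r-1}W^r\le\big(C\varepsilon A+\varepsilon A^{p-1}+A^{r-1}K^r\big)\omega^{p-1}\le\frac A2\omega^{p-1}.$$
Let $\varphi=(U-\frac A2\omega)_+$. The pair $(U-t\varphi,W)$ is admissible for $0\le t\le1$, so
$$\int\nabla U\cdot\nabla\varphi\le\int f\varphi\le\frac A2\int\nabla\omega\cdot\nabla\varphi .$$
Thus $\varphi=0$, that is, $U\le\frac A2\omega$. All small variations of $U$ in $C_c^\infty$ are therefore admissible, and (6.5) follows.

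Finally, since $r<2$, we have $\mathcal J_\varepsilon(t\omega,W)<\mathcal J_\varepsilon(0,W)$ for small $t>0$. So $U\not\equiv0$, and $U>0$ by the maximum principle. ∎

From now on $A$ and $K$ are fixed, and constants do not depend on $\varepsilon$.

### 6.3. An inequality on the mass sphere

The next lemma uses both hypotheses on $p$.

**Lemma 6.2.** *If $\phi\in H^1$ and $\|U+\phi\|_2=\|U\|_2$, then $\|\phi\|_p^p\le C\|\nabla\phi\|_2^2$.*

*Proof.* Let $\theta$ be as in (5.3). The hypotheses on $p$ say exactly that
$$0<\theta\le1,\qquad\theta<\frac{N-4}2 .$$
Define $t$ by $1/t=1/2-\theta/N$. Then $2<t\le2^*$. Its conjugate exponent satisfies $1/t'=1/2+\theta/N<(N-2)/N$, so $\omega\in L^{t'}$.

The constraint and the Gagliardo–Nirenberg–Sobolev inequality give
$$\|\phi\|_2^2=-2\int U\phi\le2A\|\omega\|_{t'}\|\phi\|_t\le C\|\nabla\phi\|_2^\theta\|\phi\|_2^{1-\theta}.$$
Hence $\|\phi\|_2^{1+\theta}\le C\|\nabla\phi\|_2^\theta$. Since $N(p-2)/2=2-\theta(p-2)$, the Gagliardo–Nirenberg inequality for $L^p$ gives
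$$\|\phi\|_p^p\le C\|\nabla\phi\|_2^{2-\theta(p-2)}\|\phi\|_2^{(1+\theta)(p-2)}\le C\|\nabla\phi\|_2^2. \qquad∎$$

### 6.4. Global minimality

Set $a=(\varepsilon\|U\|_2^2,\|Q\|_2^2)$. By Theorem 2 and rearrangement, $c(a)$ has a nonnegative radial minimizer. Let $(\sqrt\varepsilon\,u,v)$ be any such minimizer. We claim that $(u,v)=(U,W)$ when $\varepsilon$ is small.

Suppose this fails along a sequence $\varepsilon\to0$. Put $\phi=u-U$ and $\psi=v-W$. Since
$$\mathcal J_\varepsilon(u,v)\le\mathcal J_\varepsilon(U,W)\le I_0(Q),$$
(6.4) gives $v\to Q$. Hence $\psi\to0$ in $H^1$.

**Expansion of the energy.** For $x\ge0$ and $X>0$, let
$$D_k(x,X)=x^k-X^k-kX^{k-1}(x-X).$$
We have
$$D_r(x,X)\le(r-1)X^{r-2}(x-X)^2,\qquad D_p(x,X)\le\tfrac{p(p-1)}2X^{p-2}(x-X)^2+C|x-X|^p. \tag{6.7}$$
By homogeneity, the first inequality is $x^r\le(2-r)x+(r-1)x^2$, which is the weighted AM–GM inequality. The second follows from Taylor's formula and $0<p-2<1$.

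By (6.5) and (6.6), $(U,W)$ is a critical point of $\mathcal J_\varepsilon(u,v)+\frac\lambda2\|v\|_2^2$. Since $\|v\|_2=\|W\|_2$, we obtain the exact identity
$$\mathcal J_\varepsilon(u,v)-\mathcal J_\varepsilon(U,W)=X_1+\varepsilon X_2,$$
where
$$X_1=\frac12\int\big(|\nabla\psi|^2+(\lambda+\varepsilon V)\psi^2\big)-\frac1p\int D_p(v,W)-\frac\varepsilon r\int U^rD_r(v,W),$$
$$X_2=\frac12\int\big(|\nabla\phi|^2+\varepsilon V\phi^2\big)-\frac\varepsilon p\int D_p(u,U)-\frac1r\int W^rD_r(u,U)-\frac1r\int(u^r-U^r)(v^r-W^r).$$

Put $T_\varepsilon=\varepsilon U^rW^{r-2}$. Applying (6.1) to (6.5) and (6.6) gives, for every $\zeta\in H^1$,
$$\int U^{r-2}W^r\zeta^2\le\|\nabla\zeta\|_2^2,\qquad\int T_\varepsilon\zeta^2\le\|\nabla\zeta\|_2^2+\lambda\|\zeta\|_2^2. \tag{6.8}$$

**Estimate of $X_2$.** By (6.7) and (6.8),
$$\frac1r\int W^rD_r(u,U)\le\frac\kappa2\|\nabla\phi\|_2^2 .$$
By (6.2) and Lemma 6.2,
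$$\int|V|\phi^2+\int D_p(u,U)\le C\int(\omega^{p-2}\phi^2+|\phi|^p)\le C\|\nabla\phi\|_2^2 .$$
Since $U,W\le C\omega$ and $2(r-1)=p-2$, for every $\delta>0$ we have
$$\begin{aligned}|u^r-U^r|\,|v^r-W^r|&\le C(\omega+|\phi|+|\psi|)^{p-2}|\phi||\psi|\\&\le\delta(\omega^{p-2}\phi^2+|\phi|^p)+C_\delta(\omega^{p-2}\psi^2+|\psi|^p).\end{aligned}$$
Fixing $\delta$ small, we conclude that for small $\varepsilon$
$$X_2\ge\frac{1-\kappa}4\|\nabla\phi\|_2^2-C\|\psi\|_{H^1}^2 .$$

**Estimate of $X_1$.** We have $\lambda\to1$, $\|\psi\|_p^p=o(1)\|\psi\|_{H^1}^2$, and
$$\int|W^{p-2}-Q^{p-2}|\psi^2\le\|W-Q\|_p^{p-2}\|\psi\|_p^2=o(1)\|\psi\|_{H^1}^2 .$$
So (6.7) gives $X_1\ge\frac12\mathcal B_\varepsilon(\psi)-o(1)\|\psi\|_{H^1}^2$, where
$$\mathcal B_\varepsilon(\psi)=\|\psi\|_{H^1}^2-(p-1)\int Q^{p-2}\psi^2-\kappa\int T_\varepsilon\psi^2 .$$
Combining the two estimates,
$$0\ge\frac12\mathcal B_\varepsilon(\psi)-o(1)\|\psi\|_{H^1}^2+\varepsilon\frac{1-\kappa}4\|\nabla\phi\|_2^2. \tag{6.9}$$

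**The contradiction.** If $\psi=0$, then (6.9) gives $\phi=0$, contrary to our assumption. So we may put $\zeta_\varepsilon=\psi/\|\psi\|_{H^1}$, and (6.9) gives
$$\limsup\mathcal B_\varepsilon(\zeta_\varepsilon)\le0. \tag{6.10}$$
Along a subsequence, $\zeta_\varepsilon\rightharpoonup\zeta$ in $H^1$, with $\zeta$ radial. The mass constraint reads $2\int W\psi=-\|\psi\|_2^2$. Dividing by $\|\psi\|_{H^1}$ and passing to the limit gives $\int Q\zeta=0$. Since $Q$ vanishes at infinity, $\int Q^{p-2}\zeta_\varepsilon^2\to\int Q^{p-2}\zeta^2$.

The functions $W$ are radially nonincreasing and converge to $Q>0$ in $L^2$. They are therefore uniformly bounded below by a positive constant on each ball. So $T_\varepsilon\to0$ locally uniformly. By (6.8) and the density of $C_c^\infty$, $\int T_\varepsilon\zeta^2\to0$. Using (6.8) again,
$$\limsup\int T_\varepsilon\zeta_\varepsilon^2=\limsup\int T_\varepsilon(\zeta_\varepsilon-\zeta)^2\le\lim\|\zeta_\varepsilon-\zeta\|_{H^1}^2=1-\|\zeta\|_{H^1}^2 .$$
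With (Q2), this gives
$$\liminf\mathcal B_\varepsilon(\zeta_\varepsilon)\ge c_0\|\zeta\|_{H^1}^2+(1-\kappa)\big(1-\|\zeta\|_{H^1}^2\big)\ge\min(c_0,1-\kappa)>0,$$
contradicting (6.10).

Thus, for small $\varepsilon$, $(\sqrt\varepsilon\,U,W)$ is the only nonnegative radial minimizer for $c(a)$. By (6.5), it has $\lambda_1=0$.

Finally, let $(u_1,u_2)$ be an arbitrary minimizer, real or complex. Replace each component by the symmetric decreasing rearrangement of its modulus. No individual term of $J$ increases, so each term is unchanged, and the resulting minimizer is $(\sqrt\varepsilon\,U,W)$. By (5.1), $\lambda_1$ is a fixed linear combination of these terms. Hence $(u_1,u_2)$ also has $\lambda_1=0$. ∎
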